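\documentclass[12pt,oneside]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PH}{\mathit{PH}}

\begin{document}
\title[Fractal Dimension and Random Minimum Spanning Trees]{Fractal Dimension and Random Minimum \\ Spanning Trees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E^0_\alpha(x_1,\ldots,x_n)$ be the sum of the $\alpha$-th powers of the edge lengths in a minimum spanning tree on $n$ independent samples from a $d$-Ahlfors regular measure, where $0<\alpha<d$. Schweinhart proved that there are positive constants $C_1$ and $C_2$ for which
\[C_1\leq n^{-\frac{d-\alpha}{d}}E^0_\alpha(x_1,\ldots,x_n)\leq C_2\]
with high probability. We give a short, self-contained proof. The upper bound is a known packing argument. The lower bound is a single union bound over forests, and needs no variance estimate or concentration inequality. The proof also shows that the failure probability is at most $2^{-n}$ for every $n\geq 2$.
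\end{abstract}
\maketitle

\section{Introduction}

Points sampled from a $d$-dimensional set tend to lie at distance about $n^{-1/d}$ from their neighbors, where $n$ is the size of the sample. The growth of their minimum spanning tree should therefore reveal $d$, even when $d$ is not an integer. Dimension estimators built on this idea are used in topological data analysis~\cite{adams} and machine learning~\cite{birdal}; see~\cite{survey} for a survey. Schweinhart~\cite{schweinhart} justified them for the following class of measures, which contains the natural measures on the Cantor set and the Sierpi\'nski triangle.

\begin{Definition}
\label{defn:ahlfors}
Let $(X,\rho)$ be a metric space and let $d>0$. A Borel probability measure $\mu$ on $X$ is \textbf{$d$-Ahlfors regular} when, for some $c,\delta_0>0$, every open ball $B_\delta(x)$ with $x\in X$ and $0<\delta<\delta_0$ satisfies
\begin{equation}
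\label{eq:ahlfors}
c^{-1}\delta^d\leq \mu(B_\delta(x))\leq c\,\delta^d\,.
\end{equation}
\end{Definition}

Write $T(x_1,\ldots,x_n)$ for a minimum spanning tree on $x_1,\ldots,x_n\in X$, and $|e|$ for the length of an edge $e$. The quantity of interest is the $\alpha$-weight
\[E^0_\alpha(x_1,\ldots,x_n)=\sum_{e\in T(x_1,\ldots,x_n)}|e|^\alpha\,.\]
Its behavior for non-singular measures on Euclidean space is classical~\cite{steele}.

\begin{theorem}[Steele]
Suppose that $m\geq 2$ and $0<\alpha<m$. Draw $x_1,x_2,\ldots$ independently from a probability measure on $\mathbb{R}^m$ with compact support, whose absolutely continuous part has density $f$. Then, almost surely,
\[n^{-\frac{m-\alpha}{m}}E^0_\alpha(x_1,\ldots,x_n)\longrightarrow c(\alpha,m)\int_{\mathbb{R}^m} f(x)^{\frac{m-\alpha}{m}}\,dx\,,\]
for a constant $c(\alpha,m)>0$.
\end{theorem}

The main theorem of~\cite{schweinhart} says that $E^0_\alpha$ has order $n^{(d-\alpha)/d}$, with high probability, for every $d$-Ahlfors regular measure. The same paper shows that the normalized weight need not converge in this generality.

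The upper bound is deterministic, and short arguments for it are available. Kozma, Lotker and Stupp~\cite{kls} bounded the number of long edges of a minimum spanning tree by a packing number. Schweinhart integrates an estimate of this kind. Alternatively, one can repeatedly remove a point from a closest pair, as Ehler, Gr\"af, Neumayer and Steidl~\cite[Lemma 3.1]{ehler} do for $\alpha=1$, following Steele and Snyder~\cite{steelesnyder}.

Most of the work lies in the lower bound. Schweinhart chooses a maximal packing by small balls, and counts the occupied balls that are surrounded by an empty annulus. He modifies these sets so that their measures are equal, and then proves a weak law for the count using inclusion--exclusion and a covariance computation. The shortest earlier argument that we know is due to Frieze and Pegden~\cite[Theorem 1]{friezepegden}. It is stated for traveling salesman tours, but applies equally to spanning trees. They estimate the expected number of sample points that are isolated at scale $n^{-1/d}$, show that crowded balls are unlikely, and apply Warnke's typical bounded differences inequality~\cite{warnke}. Both proofs construct a statistic that forces long edges, and then show that it concentrates.

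\subsection{Our Result for Minimum Spanning Trees}

We prove Theorem~3 of~\cite{schweinhart} under its original hypotheses, with an explicit bound on the failure probability.

\begin{theorem}
\label{thm:mst}
Draw $x_1,x_2,\ldots$ independently from a $d$-Ahlfors regular measure $\mu$ on a metric space, and let $0<\alpha<d$. There are constants $0<C_1\leq C_2$, depending only on $\mu$ and $\alpha$, such that for each $n\geq 2$,
\[C_1\, n^{\frac{d-\alpha}{d}}\leq E^0_\alpha(x_1,\ldots,x_n)\leq C_2\, n^{\frac{d-\alpha}{d}}\]
with probability at least $1-2^{-n}$. The upper bound holds for every choice of $n$ points.
\end{theorem}

The simplification is in the lower bound, where the concentration step disappears. A tree with many short edges contains a large forest of short edges, and the expected number of such forests is exponentially small. This uses only independence and the right-hand inequality of~\eqref{eq:ahlfors}.

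First moment bounds of this type are a standard tool. They underlie the annealed approximation for tours studied by Vannimenus and M\'ezard~\cite{vannimenus}, and expected subgraph counts are basic to the theory of random geometric graphs~\cite{penrose}. We have not seen them used to prove this theorem. For the upper bound we claim nothing new. It is the packing argument of~\cite{kls,schweinhart}, arranged to bound each edge separately. We do not treat the results of~\cite{schweinhart} on higher dimensional persistent homology.

\subsection{Dimension Estimation}

In~\cite{schweinhart}, the dimension $\dim_{\PH_0^\alpha}(\mu)$ is defined to be $\alpha/(1-\beta)$, where
\[\beta=\limsup_{n\to\infty}\frac{\log \mathbb{E}\big(E^0_\alpha(x_1,\ldots,x_n)\big)}{\log n}\,.\]

\begin{corollary}
In the setting of Theorem~\ref{thm:mst}, $\dim_{\PH_0^\alpha}(\mu)=d$. Almost surely, both bounds of the theorem hold for all large $n$, and hence
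\[\frac{\log E^0_\alpha(x_1,\ldots,x_n)}{\log n}\longrightarrow\frac{d-\alpha}{d}\,.\]
\end{corollary}
\begin{proof}
The expectation of $n^{-(d-\alpha)/d}E^0_\alpha$ lies between $\frac34 C_1$ and $C_2$, so $\beta=(d-\alpha)/d$. The remaining claims follow from the Borel--Cantelli lemma.
\end{proof}

The notation reflects the fact that the edge lengths of the minimum spanning tree are the lengths of the intervals in the reduced $0$-dimensional persistent homology of the Vietoris--Rips complex. The results also hold for the \v{C}ech complex. There an edge of length $t$ appears at a scale between $t/2$ and $t$, so the $k$-th longest interval changes by a factor in $[1/2,1]$, and it suffices to replace $C_1$ by $2^{-\alpha}C_1$.

\section{Preliminaries}

\subsection{Notation}
We write $\mathbf{x}_n$ for $(x_1,\ldots,x_n)$, and assume that $n\geq 2$. Graphs on $\mathbf{x}_n$ have vertex set $\{1,\ldots,n\}$, and the edge $\{i,j\}$ has length $\rho(x_i,x_j)$. The edge lengths of $T(\mathbf{x}_n)$ are denoted
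\[\ell_1\geq \ell_2\geq\cdots\geq\ell_{n-1}\,.\]
Our bounds hold however ties between minimum spanning trees are broken.

\subsection{Ahlfors Regularity at Large Scales}
We first remove the cutoff $\delta_0$. For $\delta<\delta_0$, a family of disjoint balls of radius $\delta$ has at most $c\,\delta^{-d}$ members, and doubling the radii in a maximal family gives a cover of $X$. Thus $X$ is totally bounded. In particular, it has finite diameter, and it is separable, so distances between samples are measurable. Every ball of radius at least $\delta_0$ has measure between $c^{-1}(\delta_0/2)^d$ and $1$. We may therefore enlarge $c$, once and for all, so that for every $x\in X$,
\begin{align}
\mu(B_\delta(x))&\geq c^{-1}\delta^d &&\text{for } 0<\delta\leq\operatorname{diam}X\,,\label{eq:low}\\
\mu(B_\delta(x))&\leq c\,\delta^d &&\text{for } \delta>0\,.\label{eq:up}
\end{align}

\section{The Proofs for Minimum Spanning Trees}

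Each of these two inequalities gives one half of Theorem~\ref{thm:mst}. We use~\eqref{eq:low} to show that the $k$-th longest edge has length $O(k^{-1/d})$, and~\eqref{eq:up} to show that about half of the edges have length at least a constant times $n^{-1/d}$.

\subsection{Proof of the Upper Bound}

\begin{Lemma}
\label{lemma:upper}
For any $n$ points of $X$ and any $1\leq k<n$, we have $\ell_k\leq 2\,(c/k)^{1/d}$.
\end{Lemma}
\begin{proof}
We may assume that $\ell_k>0$. Delete the $k$ longest edges of $T(\mathbf{x}_n)$, and choose one point from each of the $k+1$ remaining components. Any two chosen points are at distance at least $\ell_k$. Otherwise, the edge between them could replace a deleted edge on the tree path that joins them, giving a shorter spanning tree. The open balls of radius $\ell_k/2$ about the chosen points are therefore disjoint, and~\eqref{eq:low} gives $(k+1)\,c^{-1}(\ell_k/2)^d\leq 1$.
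\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:mst}]
Since $0<\alpha<d$, Lemma~\ref{lemma:upper} yields
\[E^0_\alpha(\mathbf{x}_n)\leq 2^\alpha c^{\alpha/d}\sum_{k=1}^{n-1}k^{-\alpha/d}\leq 2^\alpha c^{\alpha/d}\int_0^n t^{-\alpha/d}\,dt=\frac{2^\alpha c^{\alpha/d}\,d}{d-\alpha}\;n^{\frac{d-\alpha}{d}}\,.\qedhere\]
\end{proof}

\subsection{Proof of the Lower Bound}

\begin{Lemma}
\label{lemma:lower}
Let $r=(12\,c\,n)^{-1/d}$. With probability at least $1-2^{-n}$, every spanning tree on the sample $\mathbf{x}_n$ has at least $\lfloor n/2\rfloor$ edges of length at least $r$.
\end{Lemma}
\begin{proof}
Call an edge \emph{short} if its length is less than $r$. Fix a forest $F$ on $\{1,\ldots,n\}$ with $k\geq 1$ edges, and let $i$ be a leaf of $F$ with neighbor $j$. Condition on all samples except $x_i$. This determines the length of every edge of $F$ other than $\{i,j\}$. By~\eqref{eq:up}, that edge is short with conditional probability $\mu(B_r(x_j))\leq 1/(12n)$. Removing it and using induction on $k$, we obtain
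\[\mathbb{P}(\text{all edges of $F$ are short})\leq (12n)^{-k}\,.\]

Now take $k=\lceil n/2\rceil$. There are at most $n^2/2\leq nk$ possible edges, and $k!\geq (k/3)^k$, so there are at most $(nk)^k/k!\leq(3n)^k$ forests with $k$ edges. By the union bound,
\[\mathbb{P}(\text{some forest consists of $k$ short edges})\leq (3n)^k(12n)^{-k}=4^{-k}\leq 2^{-n}\,.\]
Any $k$ edges of a tree form a forest. Outside this event, then, at most $k-1$ of the $n-1$ edges of any spanning tree are short, and at least $n-k=\lfloor n/2\rfloor$ are not.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:mst}]
By Lemma~\ref{lemma:lower}, with probability at least $1-2^{-n}$,
\[E^0_\alpha(\mathbf{x}_n)\geq \lfloor n/2\rfloor\, r^\alpha\geq \tfrac13\,(12c)^{-\alpha/d}\;n^{\frac{d-\alpha}{d}}\,.\qedhere\]
\end{proof}

\subsection{Weaker Hypotheses}

The proof of Theorem~\ref{thm:mst} is now complete. Schweinhart remarks that his upper bound needs only a packing estimate, and that his lower bound needs regularity only on a set of positive measure. We check that both extensions are retained here.

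For the upper bound, Lemma~\ref{lemma:upper} uses~\eqref{eq:low} only to know that there are at most $c\,\delta^{-d}$ disjoint balls of radius $\delta$ when $\delta\leq\operatorname{diam}X$.

For the lower bound, let $X$ be separable, and assume only that the right-hand inequality of~\eqref{eq:ahlfors} holds for all centers in a Borel set $A$ with $\mu(A)=a>0$. Define $r$ by $c(2r)^d=a/(24n)$, and take $n$ large enough that $2r<\delta_0$. For each $y\in X$, the set $A\cap B_r(y)$ is empty or lies in a ball of radius $2r$ centered in $A$, so its measure is at most $a/(24n)$. Call a directed edge $(i,j)$ short if $x_i\in A$ and $\rho(x_i,x_j)<r$, and consider forests in which each component is directed toward a root. If such a forest has an edge, then it has a leaf with an outgoing edge, so the induction in Lemma~\ref{lemma:lower} applies. For $k=\lceil an/4\rceil$, the probability that some such forest consists of $k$ short edges is at most
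\[\frac{n^{2k}}{k!}\Big(\frac{a}{24n}\Big)^k\leq\Big(\frac{12n}{a}\Big)^k\Big(\frac{a}{24n}\Big)^k=2^{-k}\,.\]
Direct $T(\mathbf{x}_n)$ toward vertex $1$. By the law of large numbers, with high probability at least $an/2$ of the points $x_2,\ldots,x_n$ lie in $A$. Each has one outgoing edge, and with high probability at most $k-1<an/4$ of these edges are short. It follows that, with high probability, $E^0_\alpha(\mathbf{x}_n)\geq (an/4)\,r^\alpha$, which is a positive constant times $n^{(d-\alpha)/d}$.

\end{document}
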